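\documentclass{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\def\la{\langle}
\def\ra{\rangle}
\def\d{\mathrm{d}}
\def\ii{\mathrm{i}}
\def\sd{\mathsf{d}}
\def\sm{\mathsf{m}}
\def\NN{\mathbb{N}}
\def\RR{\mathbb{R}}
\def\SS{\mathbb{S}}
\def\TT{\mathbb{T}}
\def\VV{\mathbb{V}}

\begin{document}

\title[Bernstein inequalities on conic domains]
{A short proof of the Bernstein inequalities on conic domains and triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Y.~Xu proved Bernstein inequalities in $L^p$, for every doubling weight, on the conic surface, the solid
cone and the triangle, by estimating highly localized kernels of orthogonal expansions. We give a short,
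self-contained proof that uses no orthogonal polynomials and no kernels. A polynomial is restricted to
ellipses and segments in the domain, where it becomes a trigonometric polynomial, and the maximum modulus
principle is applied. The proof covers all $0<p\le\infty$. It also shows that the inequality for
$t^{-\ell/2}(t^2-\|x\|^2)^{\ell/2}\partial_{x_j}^\ell$ on the solid cone holds for every order $\ell$, which
Xu left open for $\ell\ge 3$.
\end{abstract}

\maketitle

\section{Introduction}

A Bernstein inequality bounds a derivative of a polynomial by the polynomial itself, at the cost of a
power of the degree. On $[0,1]$, with $\varphi(t)=\sqrt{t(1-t)}$, the two basic forms are
\[
 \|f^{(\ell)}\|_{p,w}\le c\,n^{2\ell}\|f\|_{p,w},\qquad
 \|\varphi^\ell f^{(\ell)}\|_{p,w}\le c\,n^{\ell}\|f\|_{p,w},\qquad \deg f\le n.
\]
Mastroianni and Totik \cite{MT} proved them for all doubling weights $w$ and $1\le p<\infty$. Erd\'elyi
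\cite{E} treated $0<p<1$ in the trigonometric setting, and Dai \cite{Dai} carried the theory to the unit
sphere; see also \cite[Chapter 5]{DaiX}. We are concerned with the conic surface and the solid cone,
\[
 \VV_0^{d+1}=\{(x,t):\|x\|=t\le 1\},\qquad \VV^{d+1}=\{(x,t):\|x\|\le t\le 1\},\qquad x\in\RR^d .
\]
Xu \cite{X23} established the corresponding inequalities on these domains and found that they improve near
the vertex. For instance, the angular derivatives $D_{i,j}=x_i\partial_{x_j}-x_j\partial_{x_i}$ satisfy
\[
 \|t^{-\ell/2}D_{i,j}^\ell f\|_{p,w}\le c\,n^\ell\|f\|_{p,w},\qquad \ell=1,2.
\]
Since $\VV^2$ is a triangle, this work also sharpened the classical inequality on the triangle.

The proof in \cite{X23} starts from an addition formula for orthogonal polynomials on the cone. It
estimates derivatives of the resulting localized kernels, and it uses the maximal and
Marcinkiewicz--Zygmund inequalities of \cite{X21}, which rest on such kernels as well. The later results
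for doubling weights on the simplex \cite{GX} and on the ball \cite{BX} also depend on localized kernels;
see the account in \cite{X26}. For weights of Jacobi type, Kro\'o \cite{K} obtained Bernstein inequalities
of all orders on star-like domains in terms of the Euclidean distance to the boundary.

Our purpose is to prove the inequalities of \cite{X23} directly. The intrinsic distance on the conic
surface comes from the sphere $\SS^2$ through a quadratic map, which takes great circles to ellipses. Along
these ellipses, and along segments, a polynomial of degree $n$ is a trigonometric polynomial of degree at
most $2n$. One estimate for trigonometric polynomials, Lemma~\ref{lem:one}, then does two jobs. It bounds
the first derivatives pointwise by a maximal function, and it shows that this maximal function is bounded
for every doubling weight. Higher derivatives follow by iterating the pointwise bounds. The factor
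$\sqrt t$ has a simple source: the ellipse that passes horizontally through a point at height $t$ has
Euclidean speed $2\sqrt t$ there.

Several ideas in the proof are borrowed. Restriction to inscribed ellipses is the method of Sarantopoulos
\cite{S} for the uniform norm on convex bodies; see also \cite{BLMR}. The maximal function is that of
Peetre \cite{P}. It was used for doubling weights in \cite{Dai} and on conic domains in \cite{X21,X23}, and
deducing its boundedness from a local Lipschitz estimate is the standard scheme. Lemma~\ref{lem:one} is a
Phragm\'en--Lindel\"of argument of a classical kind (cf.\ \cite{Boas}). The distances, and the lifting of
the solid cone to a conic surface, are from \cite{X21,X23}. Our contribution is to combine these ideas so
that the kernels are not needed. The proofs of the inequalities use no result from the papers cited.

The results are stated in Section~2. Section~3 develops the tools and treats the conic surface, and
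Section~4 treats the solid cone. We assume $n\ge1$ throughout. The letter $c$ stands for a positive
constant, not always the same, that depends at most on $\ell$, $p$, the doubling constant and the parameter
$\beta$ of the maximal function.

\section{Main results}

Each domain $\Omega$ below has a distance $\sd$, with closed balls $B(P,r)$, and a surface or Lebesgue
measure $\sm$. Let $w\ge0$ be integrable with positive integral, and put $w(E)=\int_E w\,\d\sm$. We call
$w$ a doubling weight, with doubling constant $L$, if
\[
 w(B(P,2r))\le L\,w(B(P,r)),\qquad P\in\Omega,\quad r>0.
\]
We write $\|f\|_{p,w}=(\int_\Omega|f|^pw\,\d\sm)^{1/p}$ for $0<p<\infty$, and $\|f\|_{\infty,w}$ is the
uniform norm. The restrictions to $\Omega$ of the polynomials of degree at most $n$ form the space
$\Pi_n(\Omega)$. Expressions that are undefined at the vertex are considered for $t>0$.

\subsection{Main results on the conic surface}
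Let $d\ge2$. The distance between the points $P=(x,t)$ and $Q=(y,s)$ of $\VV_0^{d+1}$ is given by
\begin{equation}\label{eq:dist}
 \cos\sd(P,Q)=\sqrt{\frac{\la x,y\ra+ts}{2}}+\sqrt{1-t}\sqrt{1-s},\qquad 0\le\sd\le\frac\pi2 .
\end{equation}
We denote by $D_t$ the derivative along the rays from the vertex,
\begin{equation}\label{eq:Dt}
 D_t^\ell f(t\xi,t)=\frac{\d^\ell}{\d t^\ell}\big[f(t\xi,t)\big].
\end{equation}
It is written $\partial_t$ in \cite{X23}. For $p\ge1$, the following is \cite[Theorem 2.1]{X23}.

\begin{thm}\label{thm:V0}
Let $w$ be a doubling weight on $\VV_0^{d+1}$, let $0<p\le\infty$ and $f\in\Pi_n(\VV_0^{d+1})$. For
$\ell\in\NN$ and $1\le i<j\le d$,
\begin{gather}
 \|D_t^\ell f\|_{p,w}\le c\,n^{2\ell}\|f\|_{p,w},\qquad
 \|\varphi^\ell D_t^\ell f\|_{p,w}\le c\,n^{\ell}\|f\|_{p,w},\label{eq:B1}\\
 \|D_{i,j}^\ell f\|_{p,w}\le c\,n^{\ell}\|f\|_{p,w}.\label{eq:B2}
\end{gather}
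For $\ell=1,2$ we also have
\begin{equation}\label{eq:B3}
 \|t^{-\ell/2}D_{i,j}^\ell f\|_{p,w}\le c\,n^{\ell}\|f\|_{p,w}.
\end{equation}
For each $\ell\ge3$, the inequality \eqref{eq:B3} is false in general.
\end{thm}

\subsection{Main results on the cone}
For $P=(x,t)\in\VV^{d+1}$, put
\[
 \Phi(P)=\sqrt{t^2-\|x\|^2},\qquad P^+=\big((x,\Phi(P)),t\big)\in\VV_0^{d+2}.
\]
The distance on the cone is $\sd(P,Q)=\sd(P^+,Q^+)$. We define $D_t$ by \eqref{eq:Dt}, now with
$\|\xi\|\le1$, and reserve $\partial_t$ for the partial derivative at fixed $x$.

\begin{thm}\label{thm:V}
Let $d\ge1$, let $w$ be a doubling weight on $\VV^{d+1}$, let $0<p\le\infty$ and $f\in\Pi_n(\VV^{d+1})$.
All assertions of Theorem~\ref{thm:V0} hold on $\VV^{d+1}$, those about $D_{i,j}$ being void when $d=1$.
In addition, for all $\ell\in\NN$ and $1\le j\le d$,
\begin{gather}
 \|\partial_t^\ell f\|_{p,w}\le c\,n^{2\ell}\|f\|_{p,w},\qquad
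 \|\partial_{x_j}^\ell f\|_{p,w}\le c\,n^{2\ell}\|f\|_{p,w},\label{eq:B4}\\
 \|\Phi^\ell\partial_{x_j}^\ell f\|_{p,w}\le
 \|t^{-\ell/2}\Phi^\ell\partial_{x_j}^\ell f\|_{p,w}\le c\,n^{\ell}\|f\|_{p,w}.\label{eq:B5}
\end{gather}
\end{thm}

This contains \cite[Theorem 2.5]{X23}. There the last inequality in \eqref{eq:B5} is proved for
$\ell=1,2$, and the case $\ell\ge3$ is left open. For $d=1$ that case was settled in \cite{GX}.

\begin{rem}
The derivative in $t$ in \cite[Theorem 2.5]{X23} is estimated by passing to the conic surface, so it is our
$D_t$. The bound of order $n^{2\ell}$ holds for both $D_t$ and $\partial_t$, but the second inequality in
\eqref{eq:B1} cannot hold for $\partial_t$. Indeed, let $C_n$ be the Chebyshev polynomial and
$f(x,t)=C_n(1-t+x_1)$. Then $|f|\le1$ on $\VV^{d+1}$, while $|\varphi\,\partial_tf|=n^2/2$ at
$(e_1/2,1/2)$.
\end{rem}

\subsection{Bernstein inequality on the triangle}
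Let $\TT^2$ be the set of $(y_1,y_2)$ for which $y_1$, $y_2$ and $y_3=1-y_1-y_2$ are nonnegative, with the
distance $\cos\sd(y,y')=\sum_{k=1}^3\sqrt{y_ky_k'}$. Put $\partial_1=\partial_{y_1}$,
$\partial_2=\partial_{y_2}$, $\partial_3=\partial_2-\partial_1$, and
\[
 \psi_1=\sqrt{\frac{y_1y_3}{1-y_2}},\qquad \psi_2=\sqrt{\frac{y_2y_3}{1-y_1}},\qquad
 \psi_3=\sqrt{\frac{y_1y_2}{y_1+y_2}} .
\]
The next statement contains the inequalities on the triangle in \cite{X23}. For $p\ge1$, its second
inequality is the planar case of \cite[Theorem 3.1]{GX}.

\begin{cor}
Let $w$ be a doubling weight on $\TT^2$, let $0<p\le\infty$ and $f\in\Pi_n(\TT^2)$. For $\ell\in\NN$ and
$k=1,2,3$,
\[
 \|\partial_k^\ell f\|_{p,w}\le c\,n^{2\ell}\|f\|_{p,w},\qquad
 \|\psi_k^\ell\partial_k^\ell f\|_{p,w}\le c\,n^{\ell}\|f\|_{p,w}.
\]
The denominator of $\psi_k$ may be dropped, since it is at most $1$.
\end{cor}

\begin{proof}
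The substitution $(x,t)=(y_1-y_2,y_1+y_2)$ maps $\TT^2$ onto $\VV^2$, and $\Phi=2\sqrt{y_1y_2}$. It is an
isometry, because $\frac12(xx'+\Phi\Phi'+tt')=(\sqrt{y_1y_1'}+\sqrt{y_2y_2'})^2$. As
$\partial_x=-\frac12\partial_3$ and $\Phi/\sqrt t=2\psi_3$, the case $k=3$ follows from \eqref{eq:B4} and
\eqref{eq:B5}. Permutations of $(y_1,y_2,y_3)$ are affine isometries, and they give the other two cases.
\end{proof}

\section{Bernstein inequalities on the conic surface}

The first two subsections serve both domains. In them $\Omega$ is $\VV_0^{d+1}$ with $d\ge2$, or
$\VV^{d+1}$ with $d\ge0$. The case $d=0$ is the interval $\VV^1=[0,1]$, on which
$\cos\sd(t,s)=\sqrt{ts}+\sqrt{1-t}\sqrt{1-s}$.

\subsection{The distance and admissible curves}
Let $P=(t\xi,t)$ and $Q=(s\eta,s)$ lie on $\VV_0^{d+1}$, and let $\alpha\in[0,\pi]$ be the angle between
the unit vectors $\xi$ and $\eta$. Put $A(t,\theta)=(\sqrt t\cos\theta,\sqrt t\sin\theta,\sqrt{1-t})\in\SS^2$.
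Then \eqref{eq:dist} says that
\begin{equation}\label{eq:model}
 \sd(P,Q)=\sd_{\SS}\big(A(t,0),A(s,\alpha/2)\big),
\end{equation}
where $\sd_\SS$ is the geodesic distance on $\SS^2$. The triangle inequality for three points with heights
$t_k$ and angles $\alpha_{kl}$ follows from that for $A(t_1,-\alpha_{12}/2)$, $A(t_2,0)$,
$A(t_3,\alpha_{23}/2)$, since $\alpha_{13}\le\alpha_{12}+\alpha_{23}\le2\pi$. Using
$1-\cos\alpha\le4(1-\cos\frac\alpha2)$, we also get
\begin{equation}\label{eq:lip}
 \|\sqrt t\,\xi-\sqrt s\,\eta\|\le2\|A(t,0)-A(s,\alpha/2)\|\le2\,\sd(P,Q).
\end{equation}
Finally, the projection $((x,x_{d+1}),t)\mapsto(x,t)$ of $\VV_0^{d+2}$ onto $\VV^{d+1}$ does not increase
distances, because $x_{d+1}y_{d+1}\le|x_{d+1}|\,|y_{d+1}|$.

We call a curve $\gamma:\RR\to\Omega$ \emph{admissible at $P$} if its coordinates are trigonometric
polynomials of degree at most $2$ and
\[
 \sd(P,\gamma(\theta))\le2|\theta|,\qquad\theta\in\RR .
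\]
In particular, $\gamma(0)=P$.

\begin{lem}\label{lem:curves}
\begin{enumerate}
\item[(a)] If $\Omega\ne[0,1]$ and $P,Q\in\Omega$, there is a curve admissible at $P$ with
$\gamma(\sd(P,Q))=Q$.
\item[(b)] If $P=(t\xi,t)\in\VV_0^{d+1}$ and $u$ is a unit vector orthogonal to $\xi$, there is a curve
admissible at $P$ with $\gamma'(0)=(2\sqrt t\,u,0)$.
\item[(c)] If $P,Q\in\VV^{d+1}$, $d\ge0$, then $\gamma(\theta)=\cos^2\theta\,P+\sin^2\theta\,Q$ is
admissible at $P$.
\end{enumerate}
\end{lem}

\begin{proof}
For orthonormal $\xi,u\in\RR^d$, define $\Psi:\SS^2\to\VV_0^{d+1}$ by
\[
 \Psi(a)=\big((a_1^2-a_2^2)\,\xi+2a_1a_2\,u,\ a_1^2+a_2^2\big).
\]
Substitution in \eqref{eq:dist} gives
\[
 \cos\sd(\Psi(a),\Psi(b))=|a_1b_1+a_2b_2|+|a_3b_3|\ge\la a,b\ra .
\]
Thus $\Psi$ is quadratic and does not increase distances. It therefore maps every unit speed great circle
starting at $A(t,0)$ to a curve admissible at $\Psi(A(t,0))=(t\xi,t)$.

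For (b), take the great circle $\cos\theta\,A(t,0)+\sin\theta\,(0,1,0)$. For (a) on the surface, write
$Q=(s\eta,s)$ and choose $u$ so that $\eta=\cos\alpha\,\xi+\sin\alpha\,u$. Then $Q=\Psi(A(s,\alpha/2))$,
and by \eqref{eq:model} the great circle from $A(t,0)$ to $A(s,\alpha/2)$ gives the required curve. For (a)
on the cone, project the curve that joins $P^+$ to $Q^+$.

For (c), note that $\Phi$ is concave on $\VV^{d+1}$. Hence so is the nonnegative function
\[
 (y,s)\mapsto\cos\sd(P,(y,s))=\sqrt{\tfrac12\big(\la x,y\ra+ts+\Phi(P)\Phi(y,s)\big)}+\sqrt{1-t}\sqrt{1-s},
\]
where $P=(x,t)$. It equals $1$ at $P$, so $\cos\sd(P,\gamma(\theta))\ge\cos^2\theta\ge\cos2\theta$.
\end{proof}

\subsection{Auxiliary inequalities}
For $\beta>0$ and $f\in\Pi_n(\Omega)$, let
\[
 K(P,Q)=1+n\,\sd(P,Q),\qquad f_\beta^*(P)=\max_{Q\in\Omega}\frac{|f(Q)|}{K(P,Q)^\beta}.
\]
Clearly $|f|\le f^*_\beta$. Since $K(P,R)\le K(P,Q)K(Q,R)$, we have
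\begin{equation}\label{eq:slow}
 f_\beta^*(Q)\le K(P,Q)^\beta f_\beta^*(P).
\end{equation}
The next lemma is the only analytic estimate that we need.

\begin{lem}\label{lem:one}
Let $f\in\Pi_n(\Omega)$, let $\gamma$ be admissible at $P$, and put $T=f\circ\gamma$. Then, with $c$
depending only on $\beta$,
\[
 |T'(0)|\le c\,nf_\beta^*(P),\qquad |T''(0)|\le c\,n^2f_\beta^*(P),
\]
and $|T(\theta)-T(0)|\le c\,n|\theta|f_\beta^*(P)$ for $|\theta|\le1/n$.
\end{lem}

\begin{proof}
Let $M=f_\beta^*(P)$. The function $T$ is a trigonometric polynomial of degree at most $2n$, and
\[
 |T(\theta)|\le M(1+2n|\theta|)^\beta\le2^{\beta/2}M\,|1-2\ii n\theta|^\beta,\qquad\theta\in\RR .
\]
Being a polynomial in $e^{\ii z}$, the function $e^{2\ii nz}T(z)$ is bounded for $\operatorname{Im}z\ge0$.
Consequently
\[
 G(z)=e^{2\ii nz}\,T(z)\,(1-2\ii nz)^{-\beta}
\]
is holomorphic on the closed upper half-plane and tends to $0$ at infinity there. By the maximum modulus
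principle, $|G|\le2^{\beta/2}M$ on this half-plane. The same argument applies to $T(-z)$, and so
\[
 |T(z)|\le e^2(3\sqrt2)^\beta M\qquad\text{for all complex $z$ with $|z|\le1/n$}.
\]
Cauchy's estimates and the Schwarz lemma on this disc give the three claims.
\end{proof}

For the curve in Lemma~\ref{lem:curves}(c) we have $T''(0)=2\la\nabla f(P),Q-P\ra$. Every coordinate vector
of $\RR^{d+1}$ is the difference of two points $Q$ of $\VV^{d+1}$. Hence, on $\VV^{d+1}$ with $d\ge0$,
\begin{equation}\label{eq:markov}
 |\partial_tf|\le c\,n^2f_\beta^*,\qquad|\partial_{x_j}f|\le c\,n^2f_\beta^*,\quad 1\le j\le d.
\end{equation}

The weight enters only through the following proposition. For $p<\infty$, a version of it is derived from
kernel estimates in \cite{X21}.

\begin{prop}\label{prop:max}
Let $\Omega\ne[0,1]$, let $w$ be a doubling weight and $0<p\le\infty$. If $2^{\beta p}>L$, then
$\|f_\beta^*\|_{p,w}\le c\,\|f\|_{p,w}$ for all $f\in\Pi_n(\Omega)$.
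\end{prop}

\begin{proof}
The case $p=\infty$ is trivial, so let $p<\infty$. Put $v(R)=w(B(R,1/n))$, which is positive by doubling.
Fix $P$, and let $Q$ attain the maximum that defines $f_\beta^*(P)$. By \eqref{eq:slow},
\[
 f_\beta^*(Q)\le K(P,Q)^\beta f_\beta^*(P)=|f(Q)|.
\]
Lemmas~\ref{lem:curves}(a) and~\ref{lem:one} now give $|f(R)-f(Q)|\le c\,n\,\sd(Q,R)\,|f(Q)|$ whenever
$\sd(Q,R)\le1/n$. Thus $|f|\ge|f(Q)|/2$ on $B=B(Q,\delta/n)$, where $\delta\in(0,1]$ depends only on
$\beta$. For $R\in B$ we have $K(P,R)\le2K(P,Q)$ and $B(R,1/n)\subset B(Q,2/n)$, so that
\[
 f_\beta^*(P)\le2^{\beta+1}\frac{|f(R)|}{K(P,R)^\beta}\qquad\text{and}\qquad v(R)\le c\,w(B).
\]
We average the $p$-th power of the first inequality over $B$, use the second, and enlarge $B$ to $\Omega$:
\begin{equation}\label{eq:mean}
 f_\beta^*(P)^p\le c\int_\Omega\frac{|f(R)|^p}{K(P,R)^{\beta p}\,v(R)}\,w(R)\,\d\sm(R).
\end{equation}
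On the other hand, splitting $\Omega$ into the sets where $2^k\le K(\cdot,R)<2^{k+1}$, we find
\[
 \int_\Omega\frac{w(P)\,\d\sm(P)}{K(P,R)^{\beta p}}\le\sum_{k=0}^\infty2^{-k\beta p}L^{k+1}v(R)\le c\,v(R).
\]
Integrating \eqref{eq:mean} against $w(P)\,\d\sm(P)$ completes the proof.
\end{proof}

It therefore suffices to bound each derivative pointwise by $f_\beta^*$, for every $\beta>0$. Such bounds
can be iterated, at the price of raising $\beta$.

\begin{lem}\label{lem:iter}
Let $h\ge0$ satisfy $|h(P)-h(Q)|\le2\,\sd(P,Q)$ on $\Omega$, and let $\omega$ be either $1+nh$ or
$n^2/(1+nh)$. Suppose that $D:\Pi_n(\Omega)\to\Pi_n(\Omega)$ satisfies $|Df|\le c\,\omega f_\beta^*$ for all
$f$ and all $\beta>0$, with $c$ depending only on $\beta$. Then, for $\ell\in\NN$ and $\beta>0$,
\[
 |D^\ell f|\le(D^\ell f)^*_{\beta+\ell}\le c\,\omega^\ell f_\beta^* .
\]
\end{lem}

\begin{proof}
In both cases $\omega(Q)\le2K(P,Q)\,\omega(P)$. With \eqref{eq:slow} this gives
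\[
 |Df(Q)|\le c\,K(P,Q)^{\beta+1}\omega(P)f_\beta^*(P),
\]
that is, $(Df)^*_{\beta+1}\le c\,\omega f_\beta^*$. Apply this to $D^kf$ with the parameter $\beta+k$, for
$0\le k<\ell$.
\end{proof}

\subsection{Bernstein inequality for $D_t$}

\begin{prop}\label{prop:Dt}
On both the conic surface and the cone, for $f\in\Pi_n(\Omega)$, $\ell\in\NN$ and $\beta>0$,
\begin{equation}\label{eq:ptDt}
 |D_t^\ell f|\le c\Big(\frac{n^2}{1+n\varphi(t)}\Big)^{\ell}f_\beta^* .
\end{equation}
\end{prop}

\begin{proof}
We begin on $[0,1]$. For $a,b\in[0,\pi/2]$ we have $\sd(\sin^2a,\sin^2b)=|a-b|$ and
$\varphi(\sin^2a)=\frac12\sin2a$, so $\varphi$ is $1$-Lipschitz for $\sd$. The curve
$\gamma(\theta)=\sin^2(a+\theta)$ is admissible at $t=\sin^2a$, since $\cos\sd(t,\gamma(\theta))\ge\cos\theta$,
and $\gamma'(0)=2\varphi(t)$. For $g\in\Pi_n([0,1])$, Lemma~\ref{lem:one} gives
$\varphi|g'|\le c\,ng_\beta^*$, while \eqref{eq:markov} gives $|g'|\le c\,n^2g_\beta^*$. Hence
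$(1+n\varphi)|g'|\le c\,n^2g_\beta^*$, and Lemma~\ref{lem:iter} yields \eqref{eq:ptDt} on $[0,1]$.

On either conic domain, the ray $s\mapsto(s\xi,s)$ is an isometric copy of $[0,1]$. So $g(s)=f(s\xi,s)$
satisfies $g_\beta^*(t)\le f_\beta^*(t\xi,t)$, and \eqref{eq:ptDt} for $f$ follows from \eqref{eq:ptDt}
for $g$.
\end{proof}

\subsection{Bernstein inequality for $D_{i,j}$}

\begin{prop}\label{prop:Dij}
For $f\in\Pi_n(\VV_0^{d+1})$, $\ell\in\NN$ and $\beta>0$,
\begin{equation}\label{eq:ptDij}
 |D_{i,j}^\ell f|\le c\,n^\ell f_\beta^*,\qquad
 |D_{i,j}f|\le c\,n\sqrt t\,f_\beta^*,\qquad
 |D_{i,j}^2f|\le c\,n^2t\,f_\beta^* .
\end{equation}
\end{prop}

\begin{proof}
At $P=(t\xi,t)$ we have $D_{i,j}f(P)=t\la\nabla_xf(P),\xi_ie_j-\xi_je_i\ra$. The vector
$\xi_ie_j-\xi_je_i$ is orthogonal to $\xi$ and has length at most $1$. For every unit vector $u\perp\xi$,
Lemmas~\ref{lem:curves}(b) and~\ref{lem:one} give $2\sqrt t\,|\la\nabla_xf(P),u\ra|\le c\,nf_\beta^*(P)$.
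This proves the second inequality.

The operator $D_{i,j}$ preserves $\Pi_n(\VV_0^{d+1})$, and $h=\sqrt t$ is $2$-Lipschitz by \eqref{eq:lip}.
Lemma~\ref{lem:iter} therefore shows that
\begin{equation}\label{eq:Dij-iter}
 |D_{i,j}^\ell f|\le(D_{i,j}^\ell f)^*_{\beta+\ell}\le c\,(1+n\sqrt t\,)^\ell f_\beta^* .
\end{equation}
This implies the first inequality, and the third one when $t\ge n^{-2}$.

Now let $t<n^{-2}$ and $g=D_{i,j}^2f$. For $Q=(s\xi,s)$ with $0<s\le t$ we have
$\sd(P,Q)\le\arcsin\sqrt t\le2/n$. By \eqref{eq:ptDt}, \eqref{eq:Dij-iter} and \eqref{eq:slow}, in this order,
\[
 |D_tg(Q)|\le c\,n^2g^*_{\beta+2}(Q)\le c\,n^2f_\beta^*(Q)\le c\,n^2f_\beta^*(P).
\]
Since $g$ vanishes at the vertex, integration over $0<s\le t$ gives $|g(P)|\le c\,n^2t\,f_\beta^*(P)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:V0}]
Fix $\beta$ with $2^{\beta p}>L$, taking $\beta=1$ if $p=\infty$. The factor $n^2/(1+n\varphi)$ is at most
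$n^2$ and at most $n/\varphi$. Hence \eqref{eq:B1}--\eqref{eq:B3} follow from \eqref{eq:ptDt},
\eqref{eq:ptDij} and Proposition~\ref{prop:max}.

For the last assertion we use the example $f=x_1$ of \cite{X23}. Here
\begin{equation}\label{eq:example}
 t^{-\ell/2}|D_{1,2}^\ell f(t\xi,t)|=t^{1-\ell/2}|\xi_k|,
\end{equation}
where $k=1$ for even $\ell$ and $k=2$ for odd $\ell$. When $\ell\ge3$ this is unbounded, so \eqref{eq:B3}
fails in the uniform norm. As $\d\sm$ is a constant multiple of $t^{d-1}\d t\,\d\xi$, it also fails for
$w=1$ and every $p\ge2d$. (Lebesgue measure is doubling on both conic domains \cite{X21}.)
\end{proof}

\section{Bernstein inequalities on the cone}

Propositions~\ref{prop:max} and~\ref{prop:Dt} already cover the cone. What remains is obtained by lifting
to the conic surface $\VV_0^{d+2}$.

\begin{proof}[Proof of Theorem~\ref{thm:V}]
By Proposition~\ref{prop:max}, it is again enough to prove pointwise bounds for every $\beta>0$. The
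inequalities \eqref{eq:B1} follow from \eqref{eq:ptDt}. The first inequality in \eqref{eq:B4} follows from
\eqref{eq:markov} and Lemma~\ref{lem:iter} with $h=0$ and $\omega=n^2$.

Define $F\in\Pi_n(\VV_0^{d+2})$ by $F((x,x_{d+1}),t)=f(x,t)$. The projection onto $\VV^{d+1}$ does not
increase distances, so $F_\beta^*(P^+)\le f_\beta^*(P)$. Moreover,
\[
 D_{i,j}^\ell F(P^+)=D_{i,j}^\ell f(P),\quad i<j\le d,\qquad\qquad
 D_{j,d+1}F(P^+)=-\Phi(P)\,\partial_{x_j}f(P).
\]
By the first identity, the estimates \eqref{eq:ptDij} hold on the cone, and they give \eqref{eq:B2} and
\eqref{eq:B3}. The example \eqref{eq:example}, with $\|\xi\|\le1$, shows that \eqref{eq:B3} fails for
$\ell\ge3$ in the uniform norm, and also for $w=1$ and $p\ge2d+2$.

Let $h=\Phi/\sqrt t$, with $h=0$ at the vertex. If $P^+=(t\xi,t)$, then $h(P)$ is the last coordinate of
$\sqrt t\,\xi$, so $h$ is $2$-Lipschitz by \eqref{eq:lip}. The second identity and \eqref{eq:ptDij} give
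$h|\partial_{x_j}f|\le c\,nf_\beta^*$. Together with \eqref{eq:markov}, this shows that
$(1+nh)|\partial_{x_j}f|\le c\,n^2f_\beta^*$. By Lemma~\ref{lem:iter},
\[
 |\partial_{x_j}^\ell f|\le c\Big(\frac{n^2}{1+nh}\Big)^{\ell}f_\beta^*,\qquad\ell\in\NN .
\]
The factor in parentheses is at most $n^2$ and at most $n/h$. Since $\Phi\le h$, this proves \eqref{eq:B5}
and the second inequality in \eqref{eq:B4}.
\end{proof}

\end{document}
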